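\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{pf}{\paragraph{Proof.}}{\par\medskip}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\diamond\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}

\title{On irregular surfaces with $\chi\geq 2$ and non-birational bicanonical map in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Let $S$ be a surface of general type over an algebraically closed field of any characteristic, with
non-zero Albanese variety and $\chi(\calO_S)\geq 2$. We prove that, unless $S$ has a pencil of curves of
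genus $2$, the system $|2K+\tau|$ is birational for every $\tau\in Pic^0(S)$. For complex surfaces and
$\tau=0$ this is a theorem of Ciliberto and Mendes Lopes. An example in characteristic $2$ shows that the
assumption on the Albanese variety cannot be weakened to $h^1(\calO_S)>0$.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth projective surface of general type over an algebraically closed field $k$ of
characteristic $p\geq 0$, with canonical divisor $K$. By a {\it pencil of curves of genus $2$} on $S$ we
mean a fibration of a blow-up of $S$ whose general fibre has arithmetic genus $2$. Such a pencil prevents
the bicanonical map from being birational, and this is known as the {\it standard case}. We write
$Pic^0(S)$ for the reduced Picard variety and $q(S)$ for its dimension, which is also the dimension of the
Albanese variety. We call $S$ {\it irregular} if $q(S)>0$.

Over $\C$, non-standard cases have $K^2\leq 9$ on the minimal model, by Reider's theorem \cite{reider}.
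Ciliberto and Mendes Lopes \cite{cm}, completing work of Xiao \cite{xiao} and the results of \cite{cfm} and
\cite{ccm}, proved that no irregular non-standard case has $\chi(\calO_S)\geq 2$. Later developments, still
over $\C$, include Borrelli's classification of the cases with a ruled bicanonical quotient \cite{bo} and
the higher dimensional results of \cite{blnp}.

In positive characteristic, Shepherd-Barron (\cite{sb}, theorem 27) obtained an analogue of Reider's result
for surfaces with sufficiently large invariants, and \cite{cfhr} treats, in every characteristic, the
surfaces with $h^1(\calO_S)=0$, $p_g\geq 4$ and $K^2\geq 10$. These results do not reach the range
$K^2\leq 9$, which is the subject of \cite{cm}.

Our main result is the following:

\begin{thm}\label{mainthm} Let $S$ be an irregular surface of general type with $\chi(\calO_S)\geq 2$, over
an algebraically closed field of any characteristic. If for some $\tau\in Pic^0(S)$ the map defined by
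$|2K+\tau|$ is not birational onto its image, then $S$ has a pencil of curves of genus $2$.\end{thm}

Thus for these surfaces the systems $|2K+\tau|$ are all birational as soon as $|2K|$ is. The theorem of
\cite{cm} is the case $k=\C$, $\tau=0$. We make no separability or liftability assumption, and $p=2$ is
allowed.

For $p>0$ one may have $h^1(\calO_S)>q(S)$, so it is natural to ask whether $h^1(\calO_S)>0$ would suffice
in theorem \ref{mainthm}. The answer is no:

\begin{thm}\label{example} In characteristic $2$ there is a minimal surface of general type with $K^2=2$,
$p_g=2$, $h^1(\calO_S)=1$ and $q=0$, which has bicanonical map of degree $4$ and no pencil of curves of
genus $2$.\end{thm}

We do not know whether there are similar examples in odd characteristic. The hypothesis
$\chi(\calO_S)\geq 2$ is necessary already over $\C$, because of the symmetric square of a curve of genus
$3$ (see \cite{ccm}).

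The proof of theorem \ref{mainthm} uses neither Reider's method nor generic vanishing, and it is
independent of the complex case. It splits according to whether the image of the map is regular or not.
After some preliminaries in \S\ref{preliminar}, we treat regular images in \S\ref{paracanonical}. There we
borrow from \cite{ccm} and \cite{cm} the idea of adding paracanonical curves to obtain bicanonical ones, and
of following the variation of their fixed parts (see also \cite{blnp}). In \S\ref{ruled} we study irrational
ruled surfaces of low degree. In \S\ref{theorem} we apply this to irregular images, starting from the
classical estimate for the degree of the image (cf. \cite{xiao}), and finish the proof. Theorem
\ref{example} is proved in \S\ref{chartwo}.

\section{Some preliminary results}\label{preliminar}

Our statements are not affected by enlarging the algebraically closed field $k$, so we assume that $k$ is
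uncountable. We write $\sim$ for linear equivalence. A fibration $f:S\to B$ satisfies
$f_*\calO_S=\calO_B$; its general fibre is integral, though possibly singular. We will use the following
facts, which are valid in every characteristic.\medskip

\noindent {\it Clifford's theorem} (\cite{km}, lemma 3.1). Let $\cal F$ be a torsion free sheaf of rank $1$
on an integral curve $C$ of arithmetic genus $g$, with $h^0({\cal F})>0$ and $h^1({\cal F})>0$. Then
$h^0({\cal F})\leq \frac12\deg{\cal F}+1$. If $\cal F$ is invertible and equality holds, then either
${\cal F}$ is $\calO_C$ or $\omega_C$, or $C$ is hyperelliptic, with double cover $\rho:C\to\pp^1$, and
${\cal F}=\rho^*\calO(j)$. On a hyperelliptic curve $\rho$ is unique, $\omega_C=\rho^*\calO(g-1)$, and all
sections of $\rho^*\calO(j)$ come from $\pp^1$ for $0\leq j\leq g-1$.\medskip

\noindent {\it Noether's theorem} (see \cite{km}). The canonical system embeds a non-hyperelliptic integral
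Gorenstein curve as a projectively normal curve.\medskip

\noindent {\it Bertini's theorem} (see \cite{za}). The general member of a complete base point free system
of positive dimension on a smooth variety is reduced, and it is integral if the image has dimension at least
$2$. (The exception to reducedness, in which all ratios of sections are $p$-th powers, does not occur for
complete systems.)\medskip

\noindent {\it Ekedahl's theorem} (\cite{ek}, theorem II.1.7). If $S$ is minimal of general type and
$\chi(\calO_S)\geq 2$, then $h^1(2K+\eta)=0$ for every $\eta\in Pic^0(S)$.\medskip

We also need two lemmas on curves.

\begin{lem}\label{picard} Let $B$ be a smooth curve of genus $b\geq 1$ and let $\cal Q$ be a coherent sheaf
of rank $r>0$ on $B$ such that $h^1({\cal Q}\otimes\alpha)=0$ for all $\alpha\in Pic^0(B)$. Then
$\chi({\cal Q})\geq b$.\end{lem}

\begin{pf} Dividing by the torsion, we may assume that $\cal Q$ is locally free. The spaces
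$H^0({\cal Q}\otimes\alpha)$ are the fibres of a vector bundle of rank $\chi({\cal Q})$ on $Pic^0(B)$. By
the usual Grothendieck--Riemann--Roch computation its Chern character is numerically
$\chi({\cal Q})-r\theta$, where $\theta$ is the theta class. So its total Chern class is $e^{-r\theta}$. In
particular $c_b\neq 0$, and the rank is at least $b$.\qed\end{pf}

\begin{lem}\label{genus2} Let $C$ be an integral Gorenstein curve of arithmetic genus $g\geq 2$, let $\ff$
be a Cartier divisor of degree $n>0$ on $C$, and let $P\to Pic^0(C)$ be a homomorphism from an abelian
variety. Suppose that for general $\eta\in P$ we are given a divisor $\ff_\eta\in|\ff+\eta|$ such that:

\noindent (i) any given point of $C$ lies outside $\ff_\eta$ for general $\eta$;

\noindent (ii) all sections of $K_C+\eta$ vanish on $\ff_\eta$.

\noindent Then $g=2$.\end{lem}

\begin{pf} The homomorphism is non-zero, since otherwise (ii) would contradict (i). So for general $\eta$
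condition (ii) gives $h^0(K_C-\ff)=h^0(K_C+\eta)=g-1$. By Riemann--Roch $h^0(\ff)=n$, and Clifford's theorem
yields $n\leq 2$.

For general $\zeta\in P$ the system $|2\ff+\zeta|$ contains $\ff_\zeta+|\ff|$. It also contains
$\ff_\eta+\ff_{\zeta-\eta}$, which is disjoint from $\ff_\zeta$ for general $\eta$. Hence
$h^0(2\ff+\zeta)\geq n+1$, and $h^1(2\ff+\zeta)\geq g-n$. If $g>n$ we obtain infinitely many line bundles
for which Clifford's inequality is an equality, which is impossible. So $g\leq n\leq 2$.\qed\end{pf}

\section{The paracanonical curves when the image is regular}\label{paracanonical}

Let $S$ be an irregular surface of general type with $\chi:=\chi(\calO_S)\geq 2$, and fix
$\tau\in Pic^0(S)$. We denote by $\phi$ the map defined by $|2K+\tau|$, by $\Sigma$ its image and by $W$ a
smooth projective model of $\Sigma$. Let $h$ be the minimum of $h^0(K+\eta)$ for $\eta\in Pic^0(S)$. Then
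$h\geq\chi\geq 2$, so that $\dim\Sigma\geq 1$, and for general $\eta$ we have
\begin{equation}\label{h1}
h^1(K+\eta)=h-\chi\leq h-2.
\end{equation}

Throughout this section we assume that $q(W)=0$. The surface $S$ need not be minimal.

\begin{lem}\label{vary} Let $D$ be a divisor such that $|D+\eta|$ and $|2K-D+\eta|$ are non-empty for all
$\eta\in Pic^0(S)$. Then, for general $\eta$, the movable part of $|D+\eta|$ is independent of
$\eta$.\end{lem}

\begin{pf} Multiplying by a non-zero section of $2K+\tau-D-\eta$, we see that the ratios of sections of
$D+\eta$ lie in $k(W)$. So the class of the movable part of $|D+\eta|$ is the pull-back of a class on $W$,
corrected, if $W$ is a surface, by a combination of the finitely many curves contracted by
$S\dashrightarrow W$. As $Pic(W)$ is countable, one class $M$ occurs for a Zariski dense set of points
$\eta$ at which $h^0(D+\eta)$ is minimal. By semicontinuity $D+\eta-M$ is effective for all $\eta$, and
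$h^0(M)=h^0(D+\eta)$ for general $\eta$.\qed\end{pf}

Apply this to $D=K$ and call $|M|$ the movable part, so that $h^0(M)=h$. After blowing up $S$ we may assume
that $|M|$ is base point free. For general $\eta$ we can write
$$|K+\eta|=|M|+E+F_\eta,$$
where $E$ is the largest divisor contained in the fixed part for all general $\eta$. Then any given curve is
not a component of $F_\eta$ for general $\eta$. We have $F_\eta\in|F+\eta|$, where $F:=K-M-E$. The divisor
$F$ is nef, $|F|$ is non-empty by semicontinuity, and $F_\eta\neq 0$ because $q(S)>0$.

\begin{lem}\label{fixed} In the above setting:

\noindent (i) for general $\eta$, the divisor $F_\eta$ is contained in the fixed part of $|K+M+\eta|$;

\noindent (ii) $|2M-F-\alpha|$ is empty for every $\alpha\in Pic^0(S)$;

\noindent (iii) if $G$ is a fibre of a fibration $f:S\to B$ and $M-G$ is effective, then $F\cdot G>0$.
\end{lem}

\begin{pf} Lemma \ref{vary} applies to $D=K+M$, so $|K+M+\eta|=|M'|+N_\eta$ for general $\eta$, where
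$N_\eta$ is the fixed part. Since this system contains $|2M|+E+F_\eta$, the divisor $E+F_\eta-N_\eta$ is
effective. Its class $M'-2M$ is constant, and it does not move in a linear system, being contained in the
fixed part of $|K+\eta|$. So it is a constant divisor, hence contained in $E$. This proves (i).

Suppose that $R\in|2M-F-\alpha|$. For general $\eta$ and $\zeta$, the divisor
$R+E+F_\zeta+F_{\alpha+\eta-\zeta}$ belongs to $|K+M+\eta|$ and has no component in common with $F_\eta$.
This contradicts (i), and proves (ii).

As for (iii), suppose that $F\cdot G=0$. Write $G=f^*t$, and let $b$ be the genus of $B$. For general $\eta$
we have $F_\eta=f^*\nn_\eta$, and $\nn_{\eta+f^*\beta}\sim\nn_\eta+\beta$ for general $\beta\in Pic^0(B)$.
Thus the class of the effective divisor $\nn_\eta$ is general, and so $\deg\nn_\eta\geq b$. A general line
bundle of degree at least $b+1$ is base point free, hence so is $|F_\eta+G|$. But
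$K+\eta\sim(F_\eta+G)+(M-G)+E$, so $F_\eta$ is not fixed in $|K+\eta|$, a contradiction.\qed\end{pf}

We can now settle the case of a regular image.

\begin{prop}\label{regular} If $q(W)=0$, then $|M|$ is composed with a pencil of curves of genus
$2$.\end{prop}

\begin{pf} Let $D\in|M|$ and $\eta$ be general. By (\ref{h1}), the image of
$$H^0(S,K+M+\eta)\to H^0(D,K_D+\eta)$$
has codimension at most $h-2$. So by lemma \ref{fixed}, (i):\medskip

\noindent $(*)$ {\it the sections of $K_D+\eta$ which vanish on $F_\eta\cap D$ form a subspace of
codimension at most $h-2$.}\medskip

Suppose first that $|M|$ is composed with a pencil. Then $D$ is a disjoint union of at least $h-1$ general
fibres of a fibration. By $(*)$, on a general fibre $C$ all sections of $K_C+\eta$ vanish on $F_\eta\cap C$.
We have $F\cdot C>0$ by lemma \ref{fixed}, (iii), and $C$ misses the finitely many points common to the
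general curves $F_\eta$. Therefore $p_a(C)=2$ by lemma \ref{genus2}.

Suppose now that $|M|$ defines a generically finite morphism $\psi:S\to T\subset\pp^{h-1}$ onto a surface
$T$, so that $h\geq 3$ and $D$ is integral. We will reach a contradiction. Set $\ff:=F_{|D}$ and
$n:=F\cdot M$. By $(*)$ we have $h^0(K_D-\ff)\geq p_a(D)-1-(h-2)$. Both $\ff$ and
$K_D-\ff=(2M+E)_{|D}$ are effective. So Riemann--Roch and Clifford's theorem give
\begin{equation}\label{cliff}
n-h+2\leq h^0(\ff)\leq \frac n2+1,\qquad\hbox{hence}\quad n\leq 2h-2.
\end{equation}

Next we bound $h^0(2M)$. There are only countably many curves of negative self-intersection, so for very
general $\eta$ every component $\Gamma$ of $F_\eta$ is nef. Set $m:=M\cdot\Gamma>0$. Then
$2p_a(\Gamma)-2\geq K\cdot\Gamma\geq m$. Moreover $m\geq 2$, because $|M|$ is base point free and
$p_a(\Gamma)>0$. Hence a line bundle of degree at most $2m$ on $\Gamma$ has at most
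$\max\{m+1,\,2m+1-p_a(\Gamma)\}\leq 3m/2$ independent sections. Restricting to the components of $F_\eta$
one after the other, we find $h^0(F_\eta,2M)\leq 3n/2$. By lemma \ref{fixed}, (ii), it follows that
\begin{equation}\label{twoM}
h^0(2M)\leq \frac{3n}2\leq 3h-3.
\end{equation}

On the other hand, let $T_1$ be a general hyperplane section of $T$ and $T_0$ a general hyperplane section
of $T_1$. If $T_0$ imposes $c$ conditions on quadrics, then $h^0(2M)\geq h+(h-1)+c$. The Hilbert function of
the finite scheme $T_0$ equals $h-2$ in degree $1$ and increases strictly until it reaches $\deg T$. Thus
$c\geq h-2$, with equality only if $\deg T=h-2$. We conclude that $T$ is a surface of minimal degree, that
$n=2h-2$, and that equality holds throughout (\ref{cliff}).

Since $\ff$ and $K_D-\ff$ have positive degree, $D$ is hyperelliptic, with double cover $\rho:D\to\pp^1$,
and all sections of $\ff$ and of $K_D-\ff$ come from $\pp^1$. In particular $\psi_{|D}=\kappa\circ\rho$ for
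a morphism $\kappa:\pp^1\to T_1$, where $D=\psi^*T_1$. Fix $F_0\in|F|$, and take $D$ general with respect to
it. Then $F_{0|D}=\rho^*\qq$ for an effective divisor $\qq$ of degree $h-1$, and the Weil divisor
$\psi_*F_0$ cuts out $2\kappa_*\qq$ on $T_1$. As $T_1$ meets its components transversally, we have
$\psi_*F_0=2Q$, where $Q$ is an effective Weil divisor of degree $h-1$. Furthermore
$$(\psi^*Q)_{|D}=\rho^*\kappa^*\kappa_*\qq\geq F_{0|D},$$
so that $\psi^*Q\geq F_0$ along the curves not contracted by $\psi$.

We claim that $2T_1-Q$ is linearly equivalent to an effective divisor. By \cite{eh}, $T$ is a plane, a
Veronese surface, a cone over a rational normal curve or a smooth scroll. In the first three cases the
divisor class group is infinite cyclic with an effective generator, and $2T_1-Q$ has degree $h-3\geq 0$. Let
$T$ be a smooth scroll, and $\ell$ a line of a ruling. The divisor $Q$ is nef because $F$ is, and
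$a:=Q\cdot\ell$ is positive by lemma \ref{fixed}, (iii). We have
$$Q\sim aT_1+(h-1-a(h-2))\ell,\qquad Q^2=a(2h-2-a(h-2))\geq 0.$$
If $a\geq 3$, this forces $a=3$, $h=4$ and $Q\sim 3(T_1-\ell)$, which contradicts lemma \ref{fixed}, (iii),
for the second ruling of the quadric $T$. If $a=1$ or $a=2$, then $2T_1-Q$ is equivalent to $T_1-\ell$ or to
$(h-3)\ell$ respectively. The claim is proved.

Pulling back, we get $2M-F_0\sim R+Z$, where $R$ is effective with no component contracted by $\psi$, and
$Z$ is supported on contracted curves. For each contracted curve $\Theta$ we have
$Z\cdot\Theta=-(F+R)\cdot\Theta\leq 0$. The intersection form on these curves is negative definite, so
$Z\geq 0$. This contradicts lemma \ref{fixed}, (ii).\qed\end{pf}

\section{Irrational ruled surfaces of low degree}\label{ruled}

In this section $W$ is a smooth surface with a fibration $w:W\to B$ onto a curve of genus $b\geq 1$, whose
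general fibre $\ell$ is $\pp^1$. Thus $R^1w_*\calO_W=0$, $h^1(\calO_W)=b$ and $h^2(\calO_W)=0$. An
irreducible curve is {\it horizontal} if it dominates $B$, and {\it vertical} otherwise.

Let $|H|$ be a base point free complete linear system of dimension $N$ on $W$ which defines a birational
morphism. Let $\Gamma\in|H|$ be a general curve, and set
$$d:=H^2,\qquad e:=H\cdot\ell,\qquad g:=p_a(\Gamma),\qquad L:=H_{|\Gamma}.$$

\begin{lem}\label{degree} One has $-K_W\cdot H\leq d/e$.\end{lem}

\begin{pf} Contract $W$ to a $\pp^1$-bundle $W_0$ over $B$, and write $H=H_0-\sum\mu_iE_i$, where $H_0$
comes from $W_0$ and the $E_i$ are the total exceptional divisors. Each $E_i$ is contained in a fibre and
$H$ is nef, so $0\leq\mu_i\leq e$. Therefore
$$-K_W\cdot H=\frac{H_0^2}e-e(2b-2)-\sum\mu_i\leq\frac1e\Big(H_0^2-\sum\mu_i^2\Big)=\frac de.$$
\qed\end{pf}

\begin{prop}\label{cone} Assume that $d\leq 2N-2$, $e\geq 2$, $h^1(\Gamma,L)=0$ and $h^1(W,H)\geq b$. Then
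$h^1(W,H)=b$, and there is a horizontal curve $\sigma$ such that $H\cdot\sigma=0$.\end{prop}

\begin{pf} A non-zero section $s$ of $H$, with divisor $\Gamma_s$, gives an exact sequence
\begin{equation}\label{seq}
H^0(H)\to H^0(\Gamma_s,H)\to H^1(\calO_W)\stackrel{s}{\to}H^1(H)\to H^1(\Gamma_s,H)\to 0.
\end{equation}
Taking $\Gamma_s=\Gamma$, we see that $h^1(H)=b$ and that all sections of $L$ extend to $W$. Thus
$N=h^0(L)=d+1-g$. The inequality $d\leq 2N-2$ now reads $d\geq 2g$, that is $K_W\cdot H\leq -2$. By lemma
\ref{degree} we have $2g-2\geq d/2$, so $g\geq 2$ and $N\geq 3$.\medskip

First we prove that $\Gamma$ is smooth. Suppose that the differential of $W\to\pp^N$ vanishes at a point
$x\in\Gamma$. Then $\Gamma$ is singular at $x$, and the sheaf ${\mathfrak m}_x^2L$ on $\Gamma$ has degree
$d-3$, $h^0=N-1$ and $h^1=2$. Clifford's theorem gives $d\geq 2N-1$, which is false. So $\Gamma$ misses the
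locus where the differential vanishes. The locus where it has rank $1$ has dimension at most $1$. Hence the
members of $|H|$ which are singular at a point of rank $1$ or $2$ form a family of dimension at most $N-1$,
and $\Gamma$ is smooth.\medskip

Next we prove that any $N-1$ points of a general divisor of $|L|$ are linearly independent in $\pp^{N-1}$.
We begin by showing that $|L-\dd|$ is base point free if $\dd$ is a sum of $N-2$ general points. Subtracting
$d-2g$ of these points from $L$ we get a class $K_\Gamma+\xi$ with $\deg\xi=2$. Here $\xi$ is not a $g^1_2$:
if $d=2g$ this is because $|L|$ is birational, and if $d>2g$ because $\xi$ varies with the points. Let
$\dd'$ be the sum of the remaining $g-1$ points. If $y$ is a base point of the pencil
$|K_\Gamma+\xi-\dd'|$, then $\dd'+y-\xi$ is effective by Riemann--Roch. If this happened for general $\dd'$,
we would have
$$V_{g-1}-\xi\subseteq V_{g-2}-V_1,$$
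where $V_i\subset Pic^i(\Gamma)$ is the variety of effective classes. Both sides are irreducible, and by
dimension they would be equal. Hence $V_{g-2}+\xi-y\subseteq V_{g-1}$ for every $y\in\Gamma$. This forces
$\xi-y$ to be effective, for otherwise $h^0(K_\Gamma-\xi+y)=g-2$, and adding $g-2$ general points to $\xi-y$
would give a non-effective class. So $\xi$ would be a $g^1_2$, a contradiction.

It follows that, for $j\leq N-2$, the span of $j$ general points of $\Gamma$ contains no other point of
$\Gamma$. Now the pairs formed by $j$ independent points of $\Gamma$ and a hyperplane through them make up an
irreducible variety of dimension $N-1$, which dominates $\Gamma^j$. So any $j$ independent points of a
general divisor of $|L|$ are general points of $\Gamma$. This divisor is reduced, and our assertion follows
by induction on $j$.\medskip

Finally, suppose that $H\cdot C>0$ for every horizontal curve $C$. The determinant of the middle map of
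(\ref{seq}) is a form of degree $b\geq 1$ in $s$. So a general pencil in $|H|$ containing $\Gamma$ has a
member $\Gamma'$ with $h^1(\Gamma',H)>0$, and $\Gamma\cap\Gamma'$ is a general divisor of $|L|$.

Let $C$ be a horizontal component of $\Gamma'$ and set $c:=H\cdot C$. Then $C$ meets $\Gamma$ in $c$ points
with distinct images in $\pp^N$. So $C$ maps birationally onto a curve of degree $c$. This curve is not
rational, hence it spans a space of dimension at most $c-1$. Therefore the $c$ points of its hyperplane
section are linearly dependent, and $c\geq N$ by what we proved above. Since $d<2N$, the curve $\Gamma'$ has
only one horizontal component, and this has multiplicity $1$.

By duality and automatic adjunction (\cite{cfhr}, lemma 2.4), the non-vanishing of $H^1(\Gamma',H)$ gives a
divisor $0<\Theta\leq\Gamma'$ with $H\cdot\Theta\leq 2p_a(\Theta)-2$. Vertical effective divisors have
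$p_a\leq 0$, so $\Theta$ contains the horizontal component and $\Delta:=\Gamma'-\Theta$ is vertical or zero.
The inequality reads $\Theta\cdot\Delta\leq K_W\cdot\Theta$, that is
\begin{equation}\label{delta}
\Delta^2-K_W\cdot\Delta\geq H\cdot\Delta-K_W\cdot H\geq H\cdot\Delta+2.
\end{equation}
Let $\dd$ be the largest divisor on $B$ with $w^*\dd\leq\Delta$. Then $w_*\calO_W(\Delta)=\calO_B(\dd)$ and
$R^1w_*\calO_W(\Delta)$ is a torsion sheaf, so $\chi(\calO_W(\Delta))\leq\deg\dd+1-b$. By Riemann--Roch,
$$\Delta^2-K_W\cdot\Delta\leq 2\deg\dd\leq e\deg\dd\leq H\cdot\Delta.$$
This contradicts (\ref{delta}).\qed\end{pf}

\section{The main theorem}\label{theorem}

We return to the notation $S$, $\tau$, $\phi$, $\Sigma$, $W$ of \S\ref{paracanonical}, but now we take $S$
minimal, and we assume that $\phi$ is not birational and $q(W)>0$. We choose $W$ so that $W\to\Sigma$ is a
morphism, and denote by $H$ the pull-back of a hyperplane. Then $\Sigma\subset\pp^N$, where
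$$N=\dim|H|=K^2+\chi-1\geq K^2+1.$$

\begin{lem}\label{reduce} Suppose that $S$ has no pencil of curves of genus $2$. Then $\phi$ has degree $2$,
and $W$ and $H$ are as in \S\ref{ruled}, with $e\geq 2$, $h^1(\Gamma,L)=0$ and
\begin{equation}\label{bounds}
d\leq 2K^2\leq 2N-2,\qquad -K_W\cdot H\geq 2+2K^2-d.
\end{equation}
\end{lem}

\begin{pf} If $\Sigma$ is a curve, it is irrational, so it has degree at least $N+1$. Then the movable part
of $|2K+\tau|$ consists of at least $N+1$ fibres $C$ of a fibration. Since $K\cdot C\geq 2$, we get
$2K^2\geq 2(N+1)$, which is false.

So $\Sigma$ is a surface. If $\nu\geq 2$ is the degree of $\phi$ and $d:=H^2$, then $\nu d\leq 4K^2$. This
gives the first inequalities in (\ref{bounds}). Let $\Gamma\in|H|$ be general, $g:=p_a(\Gamma)$ and
$L:=H_{|\Gamma}$. The sections of $H$ cut out a subspace of dimension $N$ of $H^0(L)$.

Suppose that $h^1(L)>0$. Then $d\geq 2h^0(L)-2\geq 2N-2$ by Clifford's theorem, so all the above
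inequalities are equalities. As $|L|$ is birational, $\Gamma$ is not hyperelliptic, $L=K_\Gamma$, and all
sections of $L$ extend to $W$. We regard $\Gamma$ as a curve on the normalization $\Sigma'$ of $\Sigma$. By
Noether's theorem $H^0(\calO_{\Sigma'}(m))\to H^0(\calO_\Gamma(m))$ is surjective for all $m\geq 1$. Hence
$H^1(\calO_{\Sigma'})$ injects into $H^1(\calO_{\Sigma'}(m))$ for all $m\geq 1$, and so it is zero.

On the other hand $\nu d=4K^2$, so by the index theorem $|2K+\tau|$ is base point free. Thus $\phi$
contracts only curves orthogonal to $K$. These are rational, so they are also contracted by the morphism
$S\to Alb(W)$. The graph of $\Sigma'\dashrightarrow Alb(W)$ is therefore finite over $\Sigma'$, and this map
is a morphism. So $Pic^0(\Sigma')$ has positive dimension, which contradicts $H^1(\calO_{\Sigma'})=0$.

Therefore $h^1(L)=0$ and $d+1-g\geq N$. It follows that
$$-K_W\cdot H=d-2g+2\geq 2N-d\geq 2+2K^2-d>0.$$
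So $W$ is birationally ruled, over a curve $B$ of genus $b=q(W)\geq 1$. Let $G$ be the pull-back to $S$ of a
general point of $B$.

Suppose that $e=1$. The class $H-\frac d2\ell$ has square zero and meets $\ell$ positively, so it lies in
the closure of the positive cone. Intersecting its pull-back with $K$ we get
$\frac d2K\cdot G\leq 2K^2$. Since $d\geq N+g-1>K^2$, we find $K\cdot G<4$. Hence the Stein factorization of
$S\to B$ has fibres of genus $2$, against the assumption.

So $e\geq 2$, and lemma \ref{degree} gives $2N-d\leq d/2$. Thus $3d\geq 4N>4K^2$, and
$\nu=2$.\qed\end{pf}

Assume now that the conclusions of lemma \ref{reduce} hold. There is a finite morphism $\pi:S\to Y$ of
degree $2$ onto a normal surface with $k(Y)=k(\Sigma)$. Indeed, if $\phi$ is separable, its involution
$\iota$ is biregular and we take $Y=S/\iota$. If $\phi$ is inseparable, we take for $Y$ the space $S$ with
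the sheaf $\calO_S\cap k(\Sigma)$, and we let $\iota$ be the identity. In both cases, for any divisor $C$ on
$S$, the divisor $\pi_*C$ is Cartier, being defined by the norms of local equations of $C$, and
$\pi^*\pi_*C=C+\iota C$. The morphism $f:S\to B$ factors through $Y$. Blowing up $W$, we may assume that
$W\to Y$ is a morphism.

\begin{lem}\label{descend} There is a Cartier divisor $\overline H$ on $Y$ such that
$\pi^*\overline H\sim 2K+\tau$ and $H^0(Y,\overline H)=H^0(S,2K+\tau)$.\end{lem}

\begin{pf} The ratios of sections of $2K+\tau$ lie in $k(Y)$. So it suffices to find one member of
$|2K+\tau|$ which is the pull-back of a Cartier divisor.

The curves $C\in|K+\eta|$, with $h^0(K+\eta)=h$, form an irreducible $\iota$-invariant family. Let $E$ be
the largest divisor contained in all of them, so that $\iota E=E$. For general $C$ write
$C=E+\pi^*A+C'$, with $A$ and $C'$ effective and the Weil divisor $A$ as large as possible. After a
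generically finite base change, the divisors $A$ vary in an algebraic family. So the strict transforms on
$W$ of any two general ones are algebraically equivalent, and their difference comes from $Pic^0(B)$. In
particular the difference of two general divisors $A$ is Cartier on $Y$.

Take general curves $C_1\in|K+\eta|$ and $C_2\in|K+\tau-\eta|$, with $\eta$ general, and write
$C_i=E+\pi^*A_i+C_i'$. Two general divisors of the form $C_1+C_2-2E$ have no common component, and they
differ by the divisor of a function in $k(Y)$. Hence $C_1+C_2-2E$ is the pull-back of a Weil divisor, and so
is $C_1'+C_2'$. The pull-back of a prime divisor of $Y$ is either prime or of the form $\Theta+\iota\Theta$,
and $C_1'$ and $C_2'$ contain no such pull-back. Therefore $C_2'=\iota C_1'$, and
$$C_1+C_2=\pi^*(\pi_*C_1+A_2-A_1).$$
\qed\end{pf}

We can now conclude.\medskip

\noindent {\bf Proof of theorem \ref{mainthm}}. We may assume that $S$ is minimal. Suppose that it has no
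pencil of curves of genus $2$. Then $q(W)>0$ by proposition \ref{regular}, so lemmas \ref{reduce} and
\ref{descend} apply. We still denote by $\overline H$ the pull-back of $\overline H$ to $W$. It is nef,
$\overline H^2=2K^2$, and $|\overline H|=|H|+Z$ with $Z\geq 0$.

The morphism $f:S\to B$ is a fibration, since otherwise $S$ would be birational to a base change of
$W\to B$, hence ruled. Let $\gamma\geq 3$ be the arithmetic genus of its fibres, so that
$\overline H\cdot\ell=2\gamma-2$. Consider the sheaves
$$w_*\calO_W(H)\subseteq w_*\calO_W(\overline H)\subseteq{\cal E}:=f_*\calO_S(2K+\tau).$$
The second has rank $2\gamma-1$, which is less than the rank $3\gamma-3$ of $\cal E$. By Ekedahl's theorem
$h^1({\cal E}\otimes\alpha)=0$ for all $\alpha\in Pic^0(B)$, and $\chi({\cal E})=N+1$. So lemma \ref{picard}
applies to the quotients of $\cal E$ by the first two sheaves. As $R^1w_*\calO_W(H)$ and
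$R^1w_*\calO_W(\overline H)$ are torsion sheaves, we obtain
\begin{equation}\label{chi}
\chi(\calO_W(H))\leq N+1-b,\qquad \chi(\calO_W(\overline H))\leq N+1-b.
\end{equation}

The first inequality gives $h^1(H)\geq b$. By proposition \ref{cone} we have $\chi(\calO_W(H))=N+1-b$, and
there is a horizontal curve $\sigma$ with $H\cdot\sigma=0$. The curve $\sigma$ is not contracted in $Y$, and
the curves of $S$ lying over it are not rational, so they meet $K$ positively. Hence
$$Z\cdot\sigma=\overline H\cdot\sigma>0.$$

Now $2K^2-d=(\overline H+H)\cdot Z\geq H\cdot Z$. So (\ref{bounds}) yields
$(K_W+Z+\sigma)\cdot H\leq -2$, and $h^0(K_W+Z+\sigma)=0$. Thus $\chi(\calO_W(-Z-\sigma))\leq 0$, that is
$$\chi(\calO_Z)+\chi(\calO_\sigma)-Z\cdot\sigma=\chi(\calO_{Z+\sigma})\geq 1-b.$$
Since $\sigma$ dominates $B$ we have $\chi(\calO_\sigma)\leq 1-b$, and therefore
$\chi(\calO_Z)\geq Z\cdot\sigma>0$. But then
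$$\chi(\calO_W(\overline H))=\chi(\calO_W(H))+\chi(\calO_Z)+\overline H\cdot Z>N+1-b,$$
which contradicts (\ref{chi}).\qed

\section{An example in characteristic $2$}\label{chartwo}

Let $p=2$. The following construction is an Artin--Schreier analogue of that of the complex surfaces with
$K^2=2$, $p_g=1$ and torsion $\Z/2$ of Catanese and Debarre \cite{cd}.\medskip

\noindent {\bf Proof of theorem \ref{example}}. On $\pp^2$ set
$$s:=x_0+x_1,\qquad A_1:=x_0x_1,\qquad A_2:=x_0x_1+x_2^2,$$
and let $F_1$, $F_2$ be general quartic forms symmetric in $x_0,x_1$. Define $X$, in the total space of
$\calO(2)\oplus\calO(2)$, by
$$y_1^2+A_1y_1=F_1,\qquad y_2^2+A_2y_2=F_2.$$
This is a Galois cover of $\pp^2$, whose group is generated by the involutions $\iota_i:y_i\mapsto y_i+A_i$.

We check that $X$ is smooth. The cover is \'etale where $A_1A_2\neq 0$. Over a point where only $A_i$
vanishes, we need the covector $y_idA_i+dF_i$ to be non-zero. Over the points $(1:0:0)$ and $(0:1:0)$, where
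both vanish, we need the two covectors to be independent. At a point off the line $s=0$ the symmetric
quartics $s^4$, $s^3x_2$, $s^2x_0x_1$ span all $1$-jets, so by a dimension count these conditions hold off
this line. Each conic $A_i=0$ meets the line in a single point, at which $x_2\neq 0$. There the term
$sx_2^3$ changes $dF_i$ without changing the value of $F_i$, so the condition holds there too.

The direct image of $\calO_X$ on $\pp^2$ is $\calO\oplus\calO(-2)^{\oplus 2}\oplus\calO(-4)$, and
$\omega_X=\calO_X(1)$. So $X$ is connected, with $h^1(\calO_X)=0$ and $K_X^2=\chi(\calO_X)=4$. Consider the
involution
$$j:(x_0,x_1,x_2,y_1,y_2)\mapsto(x_1,x_0,x_2,y_1+A_1,y_2+A_2).$$
It has no fixed point, because $s$, $A_1$, $A_2$ have no common zero. So $S:=X/j$ is smooth, with $K$ ample,
$K^2=\chi(\calO_S)=2$ and $q(S)=0$. The Hochschild--Serre sequence gives $H^1(\calO_S)=H^1(\Z/2,k)=k$, and
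therefore $p_g(S)=2$.

The group $\Z/2$ has no non-trivial character over $k$, so $H^0(2K)$ is the space of $j$-invariant forms
$a_1y_1+a_2y_2+Q(x)$, with $Q$ a quadratic form. Invariance implies that $s$ divides $a_1A_1+a_2A_2$, so
$a_1=a_2=0$. Hence $H^0(2K)$ is spanned by $s^2$, $sx_2$, $x_2^2$, $x_0x_1$. The bicanonical map is then a
Galois cover of degree $4$ of a quadric cone, with involutions $\iota_1$, $\iota_2$, $\iota_1\iota_2$.

The fixed scheme of such an involution $\iota$ on $S$ pulls back on $X$ to the disjoint union of the fixed
schemes of $\iota$ and $j\iota$. So its divisorial part $R$ pulls back to $\{A_1=0\}$, $\{A_2=0\}$ and
$\{s=0\}$ respectively. In particular $R$ is numerically equivalent to $2K$ or to $K$.

Suppose that $S$ has a pencil of curves $C$ of genus $2$. A base point would give $K\cdot C=C^2=1$, against
the index theorem. So $C^2=0$ and $K\cdot C=2$. The canonical map of the generic fibre defines a subfield of
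index $2$ of $k(S)$ containing the function field of the bicanonical image. Hence one of the three
involutions acts on $C$ as the hyperelliptic involution. Writing $C$ as $y^2+a(x)y=b(x)$, with $a\neq 0$ a
binary cubic, we see that the fixed scheme has length $6$ on $C$. Thus $R\cdot C=6$, whereas
$R\cdot C\leq 2K\cdot C=4$, a contradiction.\qed

\end{document}
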